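\documentclass[aps, prd, onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact law of periapsis precession in a non-vacuum charged naked singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the sign of the periapsis precession of every bound timelike geodesic in the charged naked singularity (CNS) spacetime of mass $M$ and charge $Q$, with no weak-field or small-eccentricity approximation. Earlier work placed the reversal of the precession at $Q/M\approx1.3$. We prove that the critical charge depends on the orbit: at each eccentricity it increases strictly with the semi-latus rectum, from $0$ to $\sqrt3M$. Thus all orbits precess backward if and only if $Q\ge\sqrt3M$, and for $0<Q<\sqrt3M$ each eccentricity has exactly one non-precessing orbit. We solve the case $Q=0$ in closed form and show that the largest precession grows as $Q^{-3/5}$ when $Q\to0$. We also prove a comparison theorem for general static, spherically symmetric spacetimes. It gives the necessary and sufficient condition on $g_{tt}$ under which, for every $g_{rr}$, nearly circular orbits bound the precession of orbits of any eccentricity.
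\bigskip

$\boldsymbol{key\ words}$: Naked singularity spacetime, Periapsis precession, Bertrand spacetime.
\end{abstract}

\maketitle

\section{Introduction}

Horizon-scale images of galactic centers \cite{EHT} and the measured precession of the star S2 \cite{GRAVITY} have made the nature of supermassive compact objects an observational question. The direction of the precession is a simple diagnostic. Bound orbits of a Schwarzschild black hole precess in the direction of motion (positive precession), while orbits around a naked singularity can precess against it (negative precession) \cite{Bambhaniya}.

The future-null singularity (FNS) spacetime was introduced in \cite{Joshi}, and its orbits were integrated numerically in \cite{Madan}. Viththani, Joshi, Bhanja and Joshi \cite{Viththani} added an electric charge and obtained the charged naked singularity (CNS) spacetime. They expanded its orbit equation to third order in $1/r$ and solved it to first order in the eccentricity. They reported positive precession for $Q/M<1.3$ and negative precession for $Q/M>1.3$, and suggested that higher orders would refine this number.

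For general static, spherically symmetric spacetimes, Harada, Igata, Saida and Takamori \cite{Harada} gave strong-field formulae for nearly circular orbits. Eccentric orbits have been treated by series expansions \cite{Series,Katsumata} and, for the Reissner--Nordstr\"om (RN) naked singularity, by elliptic functions and numerical root finding \cite{Chan}. Results that hold at every eccentricity include the monotonicity theorems for Newtonian power laws \cite{Castelli,Rojas} and Perlick's classification of the spacetimes whose bound orbits all close \cite{Perlick}. None of these decides the sign of the precession of an eccentric strong-field orbit in CNS spacetime, where the apsidal angle is a hyperelliptic integral.

In this article we settle three questions: (i) the sign of the precession for all bound CNS orbits and all charges, (ii) the size of the largest precession, and (iii) when, in a general spacetime, nearly circular orbits control eccentric ones. The answer to (i) shows that no single value of $Q/M$ separates the two signs, so the number $1.3$ cannot be refined into a universal threshold.

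Sec.~\ref{spacetime} fixes the notation. Sec.~\ref{orbit} treats (i) and (ii). Sec.~\ref{compare} treats (iii) and uses it to locate the non-precessing CNS orbits. Sec.~\ref{results} collects the conclusions. We use geometric units and the signature $(-,+,+,+)$.

\section{Charged Naked Singularity Spacetime (CNS)}\label{spacetime}

Consider the line element
\begin{equation}
ds^2=-f(r)\,dt^2+\frac{dr^2}{g(r)}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).\label{metric}
\end{equation}
An equatorial timelike geodesic with specific energy $\mathcal E=f\dot t$ and specific angular momentum $l=r^2\dot\phi>0$ satisfies
\begin{equation}
\dot r^2=g\left(\frac{\mathcal E^2}{f}-1-\frac{l^2}{r^2}\right).\label{radial}
\end{equation}
The CNS spacetime \cite{Viththani} has $M>0$, $Q\ge0$ and
\begin{equation}
f=g=\frac1{(1+u)^2}+qu^2,\qquad u=\frac Mr,\qquad q=\frac{Q^2}{M^2}.
\end{equation}
The case $q=0$ is the FNS spacetime. With $k=M^2/l^2$ and $w=1+u$, Eq.~(\ref{radial}) becomes
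\begin{equation}
\left(\frac{du}{d\phi}\right)^2=k\mathcal E^2-U(u),\qquad U=1-\frac2w+\frac{1+k}{w^2}+q(ku^2+u^4).\label{orbiteq}
\end{equation}

We label a bound orbit by its semi-latus rectum $p$ and eccentricity $0\le e<1$, so that $r_{min}=p/(1+e)$ and $r_{max}=p/(1-e)$. Orbits are counted up to isometries. The apsidal angle $\Phi$ is the azimuth swept between successive periapses, and the precession is $\delta=\Phi-2\pi$. For $e=0$, $\Phi$ means the limit for nearly circular orbits. We write
\begin{gather}
\Psi=\frac{\Phi}{2\pi},\qquad c=\frac Mp,\qquad a=c(1-e),\qquad b=c(1+e),\nonumber\\
\bar w=1+c,\qquad w_a=1+a,\qquad w_b=1+b,\qquad W=w_aw_b.
\end{gather}
Thus $u$ oscillates in $[a,b]$.

\section{Timelike geodesics in the charged naked singularity spacetime}\label{orbit}

\subsection{Exact solution of the orbit equation}

Square brackets denote divided differences, with the usual limits when arguments coincide. Put $\kappa=k+a^2+b^2$. We use
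\begin{gather*}
w^{-1}[a,b]=-\frac1W,\qquad w^{-2}[a,b]=-\frac{2\bar w}{W^2},\qquad w^{-1}[a,b,u]=\frac1{Ww},\qquad w^{-2}[a,b,u]=\frac{2\bar w}{W^2w}+\frac1{Ww^2},\\
ku^2+u^4=(u^2-a^2)(u^2-b^2)+\kappa u^2-a^2b^2.
\end{gather*}
The turning points must satisfy $U[a,b]=0$, which reads
\begin{equation}
(1+k)\bar w=W+qc\kappa W^2.\label{turn}
\end{equation}
Its solution is
\begin{equation}
\kappa=\frac{B}{\bar w\Delta},\qquad \Delta=1-\frac{qcW^2}{\bar w},\qquad B=c+ab+(a^2+b^2)\bar w=c(1+2c)\left[1+(1+e^2)c\right].\label{kappa}
\end{equation}
Since $B/\bar w>a^2+b^2$ and $\Delta\le1$, a solution with $k>0$ exists exactly when $\Delta>0$. Setting $k\mathcal E^2=U(a)$ then gives
\begin{equation}
\left(\frac{du}{d\phi}\right)^2=(u-a)(b-u)\,U[a,b,u].
\end{equation}
When $1+k$ is eliminated by Eq.~(\ref{turn}), the terms $\pm2/(Ww)$ in $U[a,b,u]$ cancel. What remains is
\begin{equation}
U[a,b,u]=\frac{1+S}{\bar ww^2},\qquad
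S=\frac{qB}{\Delta}\left(w^2+2cw+\frac{cW}{\bar w}\right)+q\bar ww^2(u+a)(u+b).\label{S}
\end{equation}
This is positive. Hence the orbit $(p,e)$ exists if and only if $\Delta>0$, it is unique, and all circular orbits are stable.

Substitute $u=c(1-e\cos\chi)$ and define the normalized average
\begin{equation}
\langle F\rangle=\frac1{\pi\bar w}\int_0^\pi F\,w\,d\chi .
\end{equation}
The apsidal angle is then exactly
\begin{equation}
\Psi=\bar w^{3/2}\langle\zeta\rangle,\qquad \zeta=(1+S)^{-1/2}.\label{Psi}
\end{equation}

For $q>0$ the function $S$ increases with $u$, from $S_a$ at $u=a$ to $S_b$ at $u=b$. We shall use the bounds
\begin{equation}
B\ge c(1+2c)\bar w,\qquad B\ge cw_b^2,\qquad W/\bar w\ge w_a\ge1.\label{elem}
\end{equation}
The second follows from $B-cw_b^2=c^2(1+c)(1-e)^2$.

\subsection{Dependence on the charge}\label{charge}

Fix $(c,e)$. The orbit exists for $0\le q<\bar w/(cW^2)$. On this interval $\partial_qS>0$, and $S$ grows from $0$ to $\infty$ uniformly in $\chi$. Hence $\partial_q\Psi<0$, and $\Psi$ falls from $\bar w^{3/2}>1$ to $0$. There is therefore a unique critical value $q_*(c,e)>0$ at which $\Psi=1$. The precession is positive below it and negative above it.

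If $S_a>\bar w^3-1=c(3+3c+c^2)$, then $\Psi<1$ by Eq.~(\ref{Psi}). Eqs.~(\ref{S}) and (\ref{elem}) give $S_a\ge qc(1+c)(1+2c)(1+3c)$. It follows that
\begin{equation}
q_*(c,e)\le\frac{3+3c+c^2}{(1+c)(1+2c)(1+3c)}<3.\label{qbound}
\end{equation}
In particular, $q_*\to0$ as $c\to\infty$.

The function $S$ is analytic at $c=0$. There $S=qc+O(c^2)$ uniformly in $\chi$, and $\langle S\rangle=qc+q(12+q+e^2/2)c^2+O(c^3)$. Thus
\begin{equation}
\ln\Psi=\frac{3-q}{2}\,c-\frac{3+24q+q^2+qe^2}{4}\,c^2+O(c^3).
\end{equation}
The implicit function theorem, applied to $c^{-1}\ln\Psi$, gives
\begin{equation}
q_*(c,e)=3-\left(42+\tfrac32e^2\right)c+O(c^2).\label{qweak}
\end{equation}
So the constant $3$ in Eq.~(\ref{qbound}) is the best possible at every eccentricity.

\subsection{Dependence on the size of the orbit}\label{size}

We must still exclude several reversals of the precession as the orbit shrinks. Fix $q>0$ and $e$, and let $\mathcal D=c\,\partial_c$ at fixed $\chi$. We shall prove that
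\begin{equation}
\Psi\le1\quad\Longrightarrow\quad\mathcal D\Psi<0.\label{key}
\end{equation}

\emph{Step 1: growth of $S$.} Let $y=u/w$ and $\bar y=c/\bar w$, and let $y_a,y_b$ be the values of $y$ at the turning points. Then $\mathcal D\ln w=y$ and $\mathcal D\ln\bar w=\bar y$. Write the first term of $S$ as $qBw^2Z/\Delta$, where
\[
Z=1+\frac{2c}{w}+\frac{cW}{\bar ww^2}.
\]
Eq.~(\ref{kappa}) gives $\mathcal D\ln B\ge1+2\bar y$ and $\mathcal D\Delta<0$. Since $y_b\ge\bar y$, $y\le1$ and $1-y_a=1/w_a$,
\[
w^2\,\mathcal DZ=2c+\frac{cW}{\bar w}\,(1+y_a+y_b-\bar y-2y)\ \ge\ 2c-\frac{cw_b}{\bar w}\ >\ 0 .
\]
The second term of $S$ has logarithmic derivative $2+\bar y+2y\ge1+2\bar y+2y$. Therefore
\begin{equation}
\mathcal DS\ge(1+2\bar y+2y)\,S.\label{growth}
\end{equation}

\emph{Step 2: reduction to a moment inequality.} We differentiate $\Psi=\pi^{-1}\bar w^{1/2}\int_0^\pi w\zeta\,d\chi$, and use Eq.~(\ref{growth}) and $\zeta^3S=\zeta-\zeta^3$:
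\[
2\bar w^{-3/2}\,\mathcal D\Psi=\left\langle(\bar y+2y)\zeta-\zeta^3\mathcal DS\right\rangle
\le\left\langle(1+2\bar y+2y)\zeta^3-(1+\bar y)\zeta\right\rangle .
\]
As $u$ increases, $y$ increases and $\zeta$ decreases. Also $\langle y\rangle=\bar y$. Chebyshev's integral inequality therefore gives $\langle y\zeta^3\rangle\le\bar y\langle\zeta^3\rangle$. After multiplying by $\bar w$, we see that it suffices to prove
\begin{equation}
(1+5c)\langle\zeta^3\rangle<(1+2c)\langle\zeta\rangle.\label{moment}
\end{equation}
If $S_a>3c/(1+2c)$, this holds pointwise. We may thus assume $S_a\le3c/(1+2c)$.

\emph{Step 3: a bound at the periapsis.} Put $z=cW/\bar w\ge c$. At $u=b$, the second term of $S$ is $4qbc\bar ww_b^2$, which is at most $4b\bar w\,qB/\Delta$ by Eq.~(\ref{elem}). Using $b\le2c$, we get
\[
\frac{S_b}{S_a}\le\frac{w_b^2+2cw_b+4b\bar w+z}{1+2c+z}\le\frac{1+14c+16c^2+z}{1+2c+z}\le\frac{1+15c+16c^2}{1+3c}.
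\]
Hence
\[
S_b\le3c\,\frac{1+15c+16c^2}{1+5c+6c^2}.
\]
This is at most $7c$ for $c\le1/3$, and at most $9c$ for all $c$. We claim that
\begin{equation}
(1+S_b)^3<(1+c)(1+5c)^4=1+21c+170c^2+650c^3+1125c^4+625c^5.\label{Sb}
\end{equation}
For $c\le1/3$, compare coefficients with $(1+7c)^3=1+21c+147c^2+343c^3$. For $c\ge1/3$, the right side minus $(1+9c)^3$ equals
\[
c\,(625c^4+1125c^3-79c^2-73c-6).
\]
This is positive, because $79c^2+73c+6\le1056c^3$ in that range.

\emph{Step 4: use of $\Psi\le1$.} We have $\bar w^{3/2}-1\ge\frac32c\,\bar w^{1/4}$. Indeed, with $\bar w=\exp(4s)$ this is the inequality $\frac13\sinh3s\ge\frac12\sinh2s$. So $\Psi\le1$ implies
\[
1-\langle\zeta\rangle\ge(\bar w^{3/2}-1)\langle\zeta\rangle\ge\tfrac32c\,\bar w^{1/4}\langle\zeta\rangle .
\]
By Eq.~(\ref{Sb}),
\[
\zeta(1+\zeta)\ge2\zeta^{3/2}\ge2(1+S_b)^{-3/4}>\frac{2\bar w^{-1/4}}{1+5c}.
\]
Combining the last two inequalities,
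\[
\langle\zeta-\zeta^3\rangle=\langle\zeta(1+\zeta)(1-\zeta)\rangle>\frac{3c}{1+5c}\langle\zeta\rangle .
\]
This is Eq.~(\ref{moment}), and so Eq.~(\ref{key}) is proved.

\subsection{Nature of the precession}

At $q=q_*$, both $\partial_q\Psi$ and $\partial_c\Psi$ are negative. Hence $\partial_cq_*<0$, and by Eqs.~(\ref{qbound}) and (\ref{qweak}), $q_*$ decreases from $3$ to $0$ as $c$ runs from $0$ to $\infty$.

For fixed $q>0$ and $e$, $\Delta$ decreases with $c$ and has a single zero. The orbits therefore fill a half-line $p>p_{min}(e,Q)$. We have $\Psi\to0$ as $p\to p_{min}$, and $\Psi\to1$ as $p\to\infty$. Together with Eq.~(\ref{key}), this gives the full classification.

\medskip
\noindent{\bf Result 1.} \emph{For each $0\le e<1$, the critical charge $Q_*(p,e)=M\sqrt{q_*}$ increases strictly with $p$ and takes every value in $(0,\sqrt3M)$. The precession of a bound orbit has the sign of $Q_*(p,e)-Q$. In particular:}
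\begin{enumerate}
\item {\bf For $Q=0$:} \emph{every orbit has positive precession. Its value does not depend on the eccentricity:}
\begin{equation}
\delta=2\pi\left[\left(1+\frac Mp\right)^{3/2}-1\right].\label{FNS}
\end{equation}
\item {\bf For $0<Q<\sqrt3M$:} \emph{there is exactly one $p_0(e,Q)$ with $\delta=0$. The precession is positive for $p>p_0$ and negative for $p_{min}<p<p_0$.}
\item {\bf For $Q\ge\sqrt3M$:} \emph{every orbit has negative precession.}
\end{enumerate}
\emph{In cases 2 and 3, $\Phi$ increases strictly with $p$ from $0$ to $2\pi$ along the negative branch. So for every $0<e<1$ and every rational $0<\omega<1$, there is exactly one periodic orbit with $\Phi=2\pi\omega$.}
\medskip

For circular orbits the critical charge is explicit. Eq.~(\ref{S}) with $e=0$ gives
\begin{equation}
\Psi^{-2}=\frac{1+3qc^2\bar w^2(3+4c)-4q^2c^3\bar w^6}{\bar w^3\,(1-qc\bar w^3)}.
\end{equation}
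The condition $\Psi=1$ is quadratic in $q$, and $q_*$ is its smaller root:
\begin{equation}
q_*(c,0)=\frac{2(3+3c+c^2)}{\bar w^2\left[N+\sqrt{N^2-16c^2\bar w^2(3+3c+c^2)}\right]},\qquad N=\bar w^4+3c(3+4c).\label{qcirc}
\end{equation}
For $p=5M$, $18M$ and $100M$ this gives $Q_*/M\approx0.78$, $1.27$ and $1.62$. By Eq.~(\ref{kappa}), the second of these orbits has $l\approx4M$, which is the angular momentum used in the orbit plots of \cite{Viththani}. The value $1.3$ is thus accurate for that particular nearly circular orbit.

\subsection{The largest precession}

The precession (\ref{FNS}) is unbounded as $p\to0$, but any nonzero charge cuts it off. From $\zeta\le1$, $S\ge qc\bar w^2w^2$ and $\langle1/w\rangle=1/\bar w$, we obtain
\begin{equation}
\Psi\le\min\left\{(1+c)^{3/2},\ \frac1{c\sqrt q}\right\}.\label{twobounds}
\end{equation}
We use the first entry for $c\le q^{-1/5}$ and the second otherwise. This gives $\Psi\le(1+q^{-1/5})^{3/2}$.

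To see that the exponent is sharp, put $c=xq^{-1/5}$ and $v=1-e\cos\chi$, and let $q\to0$. Uniformly for $x$ in compact subsets of $(0,\infty)$, we have $\Delta\to1$ and
\[
S\to x^5T,\qquad T=(v^2+2+2e^2)\left[(v+1)^2-e^2\right].
\]
Hence, locally uniformly in $x$,
\begin{equation}
q^{3/10}\Psi\to F_e(x)=\frac{x^{3/2}}{\pi}\int_0^\pi\frac{v\,d\chi}{\sqrt{1+x^5T}}.
\end{equation}
Small and large $x$ do not contribute to the supremum, because Eq.~(\ref{twobounds}) gives $q^{3/10}\Psi\le\min\{(x+q^{1/5})^{3/2},1/x\}$. For $e=0$ we have $T=12$, and $F_0$ is largest at $x^5=1/8$.

\medskip
\noindent{\bf Result 2.} \emph{For $Q>0$, every bound orbit has $\Phi\le2\pi[1+(M/Q)^{2/5}]^{3/2}$. For each $e$,}
\begin{equation}
\sup_p\Phi\sim2\pi\,C(e)\left(\frac MQ\right)^{3/5}\quad\text{as } Q\to0,\qquad C(e)=\max_{x>0}F_e(x),\qquad C(0)=\frac{2^{-2/5}}{\sqrt5}.
\end{equation}

\section{Comparison of eccentric and nearly circular orbits}\label{compare}

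\subsection{General static, spherically symmetric spacetimes}

We now let $f$ and $g$ in Eq.~(\ref{metric}) be any smooth positive functions. We work on an interval $J$ of radii, each of which carries a linearly stable circular timelike orbit. In particular $0<rf_r<2f$ on $J$. No field equations are assumed.

Take $X=1/f$ as the radial coordinate and regard $Y=1/r^2$ as a function of $X$. In this section a prime means $d/dX$. Eq.~(\ref{radial}) becomes
\begin{equation}
\left(\frac{dX}{d\phi}\right)^2=H^3P,\qquad P=\frac{\mathcal E^2X-1}{l^2}-Y(X),\qquad H=\left(\frac{r^4gf_r^2}{f^4}\right)^{1/3}.
\end{equation}
An orbit thus corresponds to a chord of the curve $Y(X)$, as in H\'enon's treatment of Newtonian orbits \cite{Henon}. Linearizing about a double zero of $P$ gives the known apsidal angle of nearly circular orbits (Eqs.~(2.13) and (2.14) of \cite{Harada}):
\begin{equation}
\Phi_c(r)=\frac{2\pi}{m_0},\qquad m_0^2=\tfrac12H^3Y''=g\left(3+\frac{rf_{rr}}{f_r}-\frac{2rf_r}{f}\right).\label{m0}
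\end{equation}
Stability means $Y''>0$, a condition that does not involve $g$. So $P$ is strictly concave, and the turning points of an eccentric orbit are simple.

For any smooth $h(X)>0$, we make a Liouville-type change of variables along the orbit:
\[
d\psi=(H/h)^{3/2}\,d\phi,\qquad \eta=h^{-2}\,\frac{dX}{d\psi}.
\]
Then $X_\psi^2=h^3P$ and $X_{\psi\psi}=\frac12(h^3P)'$, so $\eta_\psi=\frac12(hP'-h'P)$. Differentiating again, with $P''=-Y''$ and $X_\psi=h^2\eta$, gives the exact equation
\begin{equation}
\frac{d^2\eta}{d\psi^2}+K\eta=0,\qquad K=\tfrac12h^3Y''+\tfrac12h^2h''P.\label{Hill}
\end{equation}
Let $\psi=0$ and $\psi=L$ be successive turning points. The function $\eta$ vanishes there and has one sign in between. As in Sturm's comparison argument, two integrations by parts give
\[
\int_0^L\left(K-\frac{\pi^2}{L^2}\right)\eta\,\sin\frac{\pi\psi}{L}\,d\psi=0 .
\]
So $\pi^2/L^2$ is an average of $K$ with a positive weight. Since $P>0$ between the turning points, the last term of $K$ has the sign of $h''$. Two choices of $h$ are useful.

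\begin{enumerate}
\item {\bf For $h=H$:} we have $\psi=\phi$, $L=\Phi/2$ and $K=m_0^2+\frac12H^2H''P$. If $H''\le0$, then $(2\pi/\Phi)^2$ is at most an average of $m_0^2$ over the orbit. If $H''\ge0$, it is at least such an average.
\item {\bf For $h=h_0\equiv(2/Y'')^{1/3}$:} we have $d\psi=m_0\,d\phi$ and $K=1+\frac12h_0^2h_0''P$. Hence
\begin{equation}
\Phi=\frac1\pi\int_0^L\Phi_c\,d\psi,\label{average}
\end{equation}
with $L\ge\pi$ if $h_0''\le0$, and $L\le\pi$ if $h_0''\ge0$. The function $h_0$ depends on $f$ alone.
\end{enumerate}

The second criterion has a converse. Given $f$, use Eq.~(\ref{m0}) to choose $g$ so that $m_0\equiv1$. If $h_0''>0$ at some radius, then small oscillations about that radius have $K>1$ between their turning points. They therefore have $\Phi=2L<2\pi$, although $\Phi_c\equiv2\pi$. If $h_0''<0$ at some radius, they have $\Phi>2\pi$ instead. We have proved the following.

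\medskip
\noindent{\bf Result 3.} \emph{Consider an eccentric bound orbit in $J$. Minima and maxima are taken over $[r_{min},r_{max}]$, and convexity refers to the variable $X$.}
\begin{enumerate}
\item \emph{If $H$ or $h_0$ is concave over the orbit, then $\Phi\ge\min\Phi_c$. If $H$ or $h_0$ is convex over the orbit, then $\Phi\le\max\Phi_c$. The inequalities are strict unless $\Phi_c$ is constant over the orbit.}
\item \emph{For a given $f$, the lower bound holds for all $g$ and all orbits in $J$ if and only if $h_0$ is concave on $J$. The upper bound holds for all $g$ and all orbits in $J$ if and only if $h_0$ is convex on $J$.}
\end{enumerate}

The same argument shows that all orbits in $J$ share one apsidal angle exactly when $m_0$ is constant and $h_0''=0$. Then $Y$ is either quadratic in $X$, or a linear function plus a multiple of $1/(X-X_0)$. For rational $m_0$ these are the two families of Bertrand spacetimes found by Perlick \cite{Perlick}. His spacetimes are thus the borderline case of Result 3.

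\subsection{CNS, RN, FNS and Schwarzschild spacetimes}

Suppose $g=f$, and put $\Gamma=(-f_u)^{-1/3}$ with $u=M/r$. Then $H=Xj$, where $j=M^{2/3}\Gamma^{-2}$. We have $H''=f^3\,d^2j/df^2$ and $dj/df=2M^{2/3}\Gamma_u$, so
\begin{equation}
H''=2M^{2/3}f^3\,\frac{\Gamma_{uu}}{f_u}.
\end{equation}
Since $f_u<0$, $H$ is concave exactly when $\Gamma$ is convex in $u$. Up to a constant factor,
\begin{equation}
\Gamma_{SCH}=1,\qquad \Gamma_{FNS}=1+u,\qquad \Gamma_{RN}=(1-qu)^{-1/3},\qquad \Gamma_{CNS}=\frac{1+u}{[1-qu(1+u)^3]^{1/3}}.
\end{equation}
The first two are linear, so both bounds of Result 3 hold in the Schwarzschild and FNS spacetimes. The last two are power series in $u$ with nonnegative coefficients, convergent wherever $f_u<0$. They are therefore convex, and the lower bound holds in the RN and CNS spacetimes. In each case the statement applies to orbits lying in an interval of stable circular orbits.

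\subsection{Location of the non-precessing CNS orbits}

Let $0<Q<\sqrt3M$, and let $r_0=p_0(0,Q)$ be the radius fixed by Eq.~(\ref{qcirc}) through $q_*(M/r_0,0)=q$. By Result 1, stable circular orbits exist for all $r\ge r_0$, with $\Phi_c(r_0)=2\pi$ and $\Phi_c>2\pi$ for $r>r_0$. Result 3 then gives $\delta>0$ for every eccentric orbit with $r_{min}\ge r_0$.

Now take an eccentric orbit with $r_{max}\le r_0$. Put $\Delta_a=1-qaw_a^3$. Since $\Delta_a\ge\Delta>0$, the circular orbit at $r_{max}$ exists, and it has $\Psi\le1$. Eqs.~(\ref{S}) and (\ref{elem}) give
\begin{equation}
\frac{S_a}{\bar w^3-1}\ \ge\ \frac{qw_a}{\Delta_a}\cdot\frac{(1+c)^2}{3+3c+c^2}\cdot\frac{R(c)}{1+c},\qquad R(c)=(1+2c)(w_a+3c)+4aw_a\Delta_a.\label{inner}
\end{equation}
Regard the right side as a function of $c\ge a$ at fixed $a$. At $c=a$ it equals $S/(\bar w^3-1)$ for that circular orbit, which is at least $1$ by Eq.~(\ref{Psi}). The second factor increases with $c$. So does the third, because
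\[
(1+c)\frac{dR}{dc}-R=3+w_a+12c+6c^2-4aw_a\Delta_a>0\qquad(c\ge a).
\]
The eccentric orbit has $c>a$. Hence $S_a>\bar w^3-1$, and $\Psi<1$.

\medskip
\noindent{\bf Result 4.} \emph{Let $0<Q<\sqrt3M$. An eccentric orbit has positive precession if $r_{min}\ge r_0$, and negative precession if $r_{max}\le r_0$. Every non-precessing eccentric orbit therefore crosses the sphere $r=r_0$:}
\begin{equation}
(1-e)\,r_0<p_0(e,Q)<(1+e)\,r_0 .
\end{equation}

\section{Results and Discussion}\label{results}

We have studied the precession of neutral test particles at arbitrary eccentricity and field strength. The conclusions are the following.

\begin{itemize}
\item The approximate threshold $Q/M\approx1.3$ of \cite{Viththani} is replaced by a critical charge $Q_*(p,e)$ that increases strictly with $p$, from $0$ to $\sqrt3M$. All orbits precess backward if and only if $Q\ge\sqrt3M$, and all precess forward if and only if $Q=0$. A single orbit with positive precession therefore implies $Q<\sqrt3M$, and Eq.~(\ref{qbound}) sharpens this using its semi-latus rectum.

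\item For $0<Q<\sqrt3M$, each eccentricity has exactly one non-precessing orbit. All these orbits meet one sphere, whose radius solves an algebraic equation. For $Q>0$, each rational value of $\Phi/2\pi$ in $(0,1)$ occurs exactly once at each eccentricity.

\item In FNS spacetime, $\Phi=2\pi(1+M/p)^{3/2}$ at every eccentricity. A small charge caps $\Phi$ at a value proportional to $(M/Q)^{3/5}$. By continuity, for $0<Q<\sqrt3M$ each value between $2\pi$ and the maximum occurs at least twice at fixed $e$. We have not proved that it occurs exactly twice.

\item In any static, spherically symmetric spacetime, a concavity or convexity test on one function of the metric turns the formula for nearly circular orbits into a rigorous bound for eccentric orbits. Among conditions on $g_{tt}$ alone, the test on $h_0$ is the best possible.
\end{itemize}

\end{document}
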